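\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\zl}{\overline{\mathbb{Z}}_\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\tfm}{\widetilde{\fm}}
\newcommand{\tfn}{\widetilde{\fn}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\De}{\Delta}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Cc}{\mathrm{C}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Wh}{\mathrm{Wh}}
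\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rl}{\mathrm{r}_\ell}
\newcommand{\Ms}{\mathcal{M}ult}
\newcommand{\Msi}{\mathcal{M}ult_\square}
\newcommand{\RW}{\mathfrak{Rep}_W}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cc}{^{\mathfrak{c}}}

\title{Truncation of segments and modular standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Droschl's theorem on the Rankin--Selberg $L$-factors and the quotients of $\ell$-modular standard modules of the general linear group. It is an induction which shortens a longest segment, and it needs neither quivers nor a second family of modules. The proof also shows that, for aperiodic multisegments with banal entries, the standard module is the reduction of each of its lifts and has a unique irreducible quotient. In particular Droschl's two classes of standard modules coincide.
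\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements, let $\ell\nmid q$ be a prime, and put $G_n=\mathrm{GL}_n(F)$. Over $\ql$, every irreducible representation of $G_n$ is the unique irreducible quotient of a standard module. Standard modules embed in the space of Whittaker functions \cite{JS}, and through them one attaches Rankin--Selberg $L$-factors to non-generic representations \cite{JPSS}. Over $\fl$, the irreducible representations were classified by Vign\'eras \cite{VigInd} and M\'inguez--S\'echerre \cite{MS}. Kurinczuk and Matringe defined modular Rankin--Selberg factors \cite{KM}, and parameters $\Cc(\pi)$ which have the same factors in the generic case \cite{KMII}. Droschl \cite{Dro} went beyond the generic case by introducing modular standard modules. We give a new proof of his main theorem.

We first fix the notation needed to state it. Let $\nu=\lvert\det\rvert$. For a cuspidal representation $\rho$ over $\fl$, let $o(\rho)$ be the number of classes $\rho\nu^i$. We call $\rho$ \emph{banal} if $o(\rho)>1$, and put $e(\rho)=o(\rho)$ in that case and $e(\rho)=\ell$ otherwise. A segment is a sequence $\De=[a,b]_\rho=(\rho\nu^a,\ldots,\rho\nu^b)$ of isomorphism classes, and $\Ms$ is the set of finite sums of segments over $\fl$. Such a multisegment is \emph{aperiodic} if it contains no sum $\De+\De\nu+\dots+\De\nu^{e(\rho)-1}$. We write $\Msi$ for the multisegments all of whose entries are banal, and indicate aperiodicity by a superscript $ap$. The irreducible representations are the $\ang\fm$ with $\fm\in\Ms^{ap}$.

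A lift $\tfm$ of $\fm$ is obtained by replacing each segment $[a,b]_\rho$ by $[a,b]_{\trho}$, with a cuspidal lift $\trho$ that may depend on the segment. Fix a non-trivial character $\psi\colon F\to\zl^\times$. Let $\Sc_\psi(\tfm)$ be the Whittaker model of the standard module of $\tfm$, and let $\ol{\Sc_\psi(\tfm)}$ consist of the reductions of its $\zl$-valued functions. Droschl's standard module is
\[\Sc_\psi(\fm)=\bigcap_{\tfm}\ol{\Sc_\psi(\tfm)},\]
where $\tfm$ runs over all lifts of $\fm$.

\begin{theorem}[{\cite[Theorem 1]{Dro}}]\label{T:main}\leavevmode
\begin{enumerate}
\item For $\fm,\fn\in\Ms^{ap}$ we have
$L(X,\Sc_\psi(\fm),\Sc_{\psi^{-1}}(\fn))=L(X,\Cc(\ang\fm)\otimes_{ss}\Cc(\ang\fn))$.
\item For $\fm\in\Msi^{ap}$, the representation $\ang\fm$ is a quotient of $\Sc_\psi(\fm)$ and occurs in it exactly once.
\end{enumerate}
\end{theorem}

The proof in \cite{Dro} passes through a second family $\Sc_{gen,\psi}(\fm)$. One writes $\fm$ as a generic extension $\rho_1*\dots*\rho_k$ and takes the Whittaker model of $\rho_1\times\dots\times\rho_k$. That proof uses Ringel's presentation of the composition algebra of the cyclic quiver, the Serre relations for Whittaker models, the description of orbit closures, and the leading term of a Rankin--Selberg integral. We use none of these.

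Instead we start from one inclusion (Lemma \ref{L:incl}). If $\fm'$ arises from $\fm$ by deleting the first entry $\rho$ of \emph{any} segment, then the Whittaker model of $\rho\times\Sc_\psi(\fm')$ lies in $\Sc_\psi(\fm)$. Up to duality, a longest segment can always be shortened without creating a period (Lemma \ref{L:rem}). For $\Msi$, part (1) follows in a few lines from these two facts and the functional equation (Proposition \ref{P:banal}). For part (2) we show by polynomial interpolation that the inclusion is an equality for this segment. This proves more.

\begin{theorem}\label{T:lifts}
Let $\fm\in\Msi^{ap}$. Then $\Sc_\psi(\fm)=\ol{\Sc_\psi(\tfm)}$ for every lift $\tfm$, and $\ang\fm$ is its unique irreducible quotient. If $\fm=\rho_1*\dots*\rho_k$, then $\Sc_\psi(\fm)$ is the Whittaker model of $\rho_1\times\dots\times\rho_k$.
\end{theorem}

The two equalities in Theorem \ref{T:lifts} are suggested and left open in \cite{Dro}. At two points we supply an argument which we could not extract from the arXiv version of that paper. In its \S4.3 the non-banal segments are discarded by lemmas which appear to give only one of the two divisibilities needed; Proposition \ref{P:upper} gives the other. In its \S4.4 the radical of $\Sc_{gen,\psi}(\fm)$ is taken to pair trivially with all of $\Sc_{\psi^{-1}}(\fm^\lor)$, which we can justify only by means of Theorem \ref{T:lifts}.

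Several ideas below are borrowed. Playing the truncation of a longest segment against the functional equation is due to Droschl, after \cite[\S8]{JPSS}, and Lemmas \ref{L:inclql} and \ref{L:quot} adapt arguments from \cite[\S4.1, \S4.4]{Dro}. Formula \eqref{E:graded} is obtained by the method of Casselman and Shalika \cite{CS}. Lemma \ref{L:centre} is an elementary substitute for Helm's results on the integral Bernstein centre \cite{Helm}. Lemma \ref{L:basis} is a variant of the basis of Garsia and Procesi \cite{GP}, proved by a divisibility argument of the kind familiar from \cite{GKM}.

\section{Notations}

Let $\Lambda$ be the maximal ideal of $\zl$; the sign $\equiv$ means congruence modulo $\Lambda$. We fix $q^{1/2}\in\zl$ and a uniformizer $\varpi$ of $F$, and transport results from $\mathbb C$ to $\ql$ by a field isomorphism. Let $N_n\subseteq G_n$ be the group of upper unipotent matrices and $G_n^0$ the kernel of $\val\circ\det$.

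\subsection{Representations}\label{S:reps}

All representations are smooth. For a composition $\alpha$ of $n$, let $r_\alpha$ and $\ol r_\alpha$ be the normalized Jacquet functors for the standard parabolic subgroup and its opposite. They are exact, and are respectively left and right adjoint to the parabolic induction $\times$, also over $\zl$ \cite{Dat}. The unit of the second adjunction is the inclusion of the open cell in the Geometric Lemma. These functors commute with the reduction map $\rl$ on Grothendieck groups.

We use the following facts on a cuspidal representation $\rho$ of $G_m$ over $\fl$; see \cite[III]{VigBook}, \cite[\S3]{MStypes} and \cite[\S5, \S6]{MS}. The restriction of $\rho$ to $G_m^0$ is a sum of $f(\rho)$ pairwise non-isomorphic irreducible representations, where $f(\rho)$ is $m$ divided by the ramification index of $\rho$. There is a cuspidal lift $\trho$, and an unramified character $\chi$ fixes $\trho$ if and only if $\chi^{f(\rho)}=1$. The order of $q^{f(\rho)}$ modulo $\ell$ is $o(\rho)$. If $\rho$ is banal, then it is supercuspidal, and for $k=o(\rho)\ell^r$ the generic subquotient $\sigma$ of $\rho\times\rho\nu\times\dots\times\rho\nu^{k-1}$ is cuspidal with $f(\sigma)=kf(\rho)$. Finally, call $\{\rho\nu^i\}$ the line of $\rho$. A product of two irreducible representations is irreducible if no line meets both supercuspidal supports.

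\subsection{Multisegments}

Let $l(\De)$ be the length of a segment $\De$, and let ${}^-\De$ and $\De^-$ arise by deleting its first and its last entry. Empty segments are dropped. We put $[a,b]_\rho^\lor=[-b,-a]_{\rho^\lor}$, and for $\De\in\fm$ we put
\[\fm_\De=\fm-\De+{}^-\De .\]
We call $\De\in\fm$ \emph{removable} if it has maximal length in $\fm$, $\De\nu\notin\fm$, and $\fm_\De$ is aperiodic.

\begin{lemma}\label{L:rem}
If $0\ne\fm\in\Msi^{ap}$, then $\fm$ or $\fm^\lor$ has a removable segment.
\end{lemma}
\begin{proof}
By aperiodicity there are a segment $\Gamma$ of maximal length and $k\ge1$ with $\Gamma,\ldots,\Gamma\nu^{k-1}\in\fm$ and $\Gamma\nu^{-1},\Gamma\nu^k\notin\fm$. We claim that $\Gamma\nu^{k-1}$ is removable in $\fm$ or $\Gamma^\lor$ is removable in $\fm^\lor$. This is clear if $l(\Gamma)=1$. Otherwise the two truncations add to $\fm$ the segments $\Gamma^-\nu^k$ and $\Gamma^-$ respectively. These are distinct members of one $\nu$-orbit, since $\Gamma\nu^k\neq\Gamma$. A new segment creates a period only if it is the only member of its orbit missing from $\fm$, and this cannot hold for both.
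\end{proof}

Let $\fm^{(i)}$ be the multiset of the $i$-th entries from the right of the segments of $\fm$, and put $s_i(\fm)=\fm^{(1)}+\dots+\fm^{(i)}$. By \cite[\S9]{MS}, the irreducible representations are the $\Z(\fk)$ with $\fk\in\Ms^{ap}$. The cuspidal support of $\Z(\fk)$ consists of the entries of $\fk$, and $\Z(\fk)$ occurs once in $\prod_{\De\in\fk}\Z(\De)$. One of its Jacquet modules $r_\alpha$ has a constituent $\cdots\otimes\sigma_2\otimes\sigma_1$, where $\sigma_i$ is the generic subquotient of the product of the members of $\fk^{(i)}$.

Let $\mathrm D$ be the Aubert involution of the Grothendieck group, an alternating sum of Jacquet functors followed by inductions. By \cite{MSinv}, $\mathrm D(\Z(\fk))$ has exactly one irreducible term with the cuspidal support of $\Z(\fk)$, and its coefficient is a sign depending only on that support. This term is $\ang\fk$. For $\fn=\De_1+\dots+\De_k$ we put
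\[I(\fn)=\rl(\ang{\widetilde\De_1}\times\dots\times\ang{\widetilde\De_k})=\pm\mathrm D(\Z(\De_1)\times\dots\times\Z(\De_k)).\]
The equality holds because $\rl(\Z(\widetilde\De))=\Z(\De)$, and it shows that $I(\fn)$ does not depend on the lifts.

\begin{lemma}\label{L:mult}
Let $\fk\in\Msi^{ap}$ and $\fn\in\Msi$. Then $\ang\fk$ occurs once in $I(\fk)$. If it occurs in $I(\fn)$, then $s_i(\fk)\le s_i(\fn)$ for all $i$, with equality for large $i$.
\end{lemma}
\begin{proof}
Comparing supercuspidal supports, we may assume that $\fk$ and $\fn$ have the same $N$ entries. An irreducible representation with this supercuspidal support has a different cuspidal support if and only if all its Jacquet modules with $N$ blocks vanish. By the Geometric Lemma, $\mathrm D$ preserves the span of such representations. Hence the multiplicity of $\ang\fk$ in $I(\fn)$ is that of $\Z(\fk)$ in $\prod_{\De\in\fn}\Z(\De)$, which gives the first claim.

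In the Geometric Lemma for this product, a term has a generic constituent only if every segment of $\fn$ gives at most one entry to each block. So the last $i$ blocks receive only entries of $s_i(\fn)$. Now apply this to $\cdots\otimes\sigma_2\otimes\sigma_1$.
\end{proof}

\section{Whittaker models}

For a $\zl$-representation $V$ of $G_n$ or of a standard Levi subgroup, let $\Wh(V)$ be its $\psi$-coinvariants under the upper unipotent matrices. This functor is exact, and the Jacquet integral identifies $\Wh$ of an induced representation with $\Wh$ of the inducing one, over any $\zl$-algebra; see \cite{BZ} and \cite[III.1]{VigBook}.

Over $\ql$ or $\fl$, let $\RW$ be the set of finite length spaces $\pi$ of Whittaker functions with $\dim\Wh(\pi)=1$. We trivialize $\Wh(\pi)$ by $W\mapsto W(1)$. The socle of $\pi$ is its unique generic constituent. We identify irreducible generic representations with their Whittaker models, and write $\pi*\pi'$ for the Whittaker model of $\pi\times\pi'$. This product is associative and preserves inclusions. We pass between $\psi$ and $\psi^{-1}$ by left translation by $\mathrm{diag}(1,-1,1,\ldots)$, and drop $\psi$ from the notation. Let $\pi\cc$ be the twist of $\pi$ by $g\mapsto w_n{}^tg^{-1}w_n$, with $w_n$ the antidiagonal permutation matrix. This twist reverses products.

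If $\pi\in\RW$ is integral over $\ql$, its $\zl$-valued functions form a lattice $\pi^{en}$, with reduction $\ol\pi\in\RW$ \cite{VigWh}. The Jacquet integral maps $\pi^{en}\times\pi'^{en}$ to $(\pi*\pi')^{en}$, so
\begin{equation}\label{E:red}
\ol\pi*\ol{\pi'}\subseteq\ol{\pi*\pi'}.
\end{equation}

\begin{lemma}\label{L:lines}
Let $\pi_1,\pi_2\in\RW$ over $\fl$, and suppose that no line meets the supercuspidal supports of constituents of both. Then $\pi_1\times\pi_2\to\pi_1*\pi_2$ is injective.
\end{lemma}
\begin{proof}
Let $\sigma_i$ be the socle of $\pi_i$. By the Geometric Lemma, $\sigma_1\otimes\sigma_2$ occurs once in the Jacquet module of $\pi_1\times\pi_2$. By Frobenius reciprocity it occurs in that of every non-zero subrepresentation. So every non-zero subrepresentation meets, and hence contains, the irreducible generic representation $\sigma_1\times\sigma_2$.
\end{proof}

\subsection{Jacquet modules and Whittaker models}

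Put $\Wh_\alpha=\Wh\circ\ol r_\alpha$. Since $\ol r_\alpha$ is a standard Jacquet functor with the blocks reversed, the two adjunctions give natural maps
\[\tr\colon\Wh_\alpha(V)\to\Wh(V),\qquad\res\colon\Wh(V)\to\Wh_\alpha(V).\]

\begin{lemma}\label{L:onto}
If a map of lattices is surjective on every $\Wh_\alpha$, then its reduction is surjective.
\end{lemma}
\begin{proof}
Every $\Wh_\alpha$ kills the cokernel of the reduction. But an irreducible representation has a non-zero cuspidal Jacquet module, and cuspidal representations are generic.
\end{proof}

Now let $\rho$ be a banal cuspidal representation of $G_m$, with lift $\trho$, and put $f=f(\rho)$ and $Q=q^{-f}$. For $x\in\zl^\times$ let $\rho_x=\trho\chi$, where $\chi$ is unramified and $\chi(\varpi)^f=x$. Thus $\rho_x\nu=\rho_{Qx}$.

Let $\tau_1,\tau_2$ have one-dimensional $\Wh$ and disjoint cuspidal supports $\{\rho_x\}_{x\in S_1}$ and $\{\rho_y\}_{y\in S_2}$. The standard intertwining operator $M\colon\tau_1\times\tau_2\to\tau_2\times\tau_1$ is the map which, on Jacquet modules, takes the open cell of the source identically to the closed cell of the target \cite[IV.1]{Wal}. By Shahidi's theorem \cite{Sha}, the scalar $\Wh(M)$ is $\gamma(0,\tau_1\times\tau_2^\lor,\psi)^{-1}$, up to a sign and a power of $q^{1/2}$. By the multiplicativity of $\gamma$-factors \cite{JPSS} this reads
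\begin{equation}\label{E:shahidi}
\Wh(M)=\varepsilon\prod_{x\in S_1,\,y\in S_2}\Big(\frac xy\Big)^{c}\,\frac{x-Qy}{x-y}.
\end{equation}
Here $c\in\ZZ$ and $\varepsilon$ depend only on $\trho$, $\psi$ and the sizes of the $S_i$. Moreover $\varepsilon\in\zl^\times$, because $\epsilon$-factors of integral representations are units \cite[\S3]{KM}.

Let $A_k$ be the ring of symmetric Laurent polynomials in $x_1,\ldots,x_k$ over $\zl$.

\begin{lemma}\label{L:centre}
For each $h\in A_k$ there is a natural endomorphism of $\Wh$, on the $\zl$-representations of $G_{km}$, which acts on $\Wh(\rho_{x_1}\times\dots\times\rho_{x_k})$ by $h(x)$ for all $x$.
\end{lemma}
\begin{proof}
A natural endomorphism acts on these lines by a Laurent polynomial in the twisting characters, as we see from the universal unramified twist. The value depends only on the generic constituent, so the polynomial lies in $A_k$. Let $A'\subseteq A_k$ be the $\zl$-module of polynomials so obtained. We prove $A'=A_k$ by induction on $k$.

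Let $0<j<k$, $h_1\in A_j$ and $h_2\in A_{k-j}$. By induction we can form $\tr\circ(h_1\otimes h_2)\circ\res$, and this endomorphism vanishes on cuspidal representations. For generic $x$, the Jacquet module of $V=\rho_{x_1}\times\dots\times\rho_{x_k}$ is a direct sum of irreducibles $\tau_S\otimes\tau_{S'}$. Here $S$ runs over the $j$-element subsets of $\{1,\ldots,k\}$ and $S'$ is its complement. The composite $\tau_S\times\tau_{S'}\to V\to\tau_{S'}\times\tau_S$ is $M$. We apply \eqref{E:shahidi} and absorb $\varepsilon$ and the monomials into $h_1$ and $h_2$. This shows that $A'$ contains
\begin{equation}\label{E:shuffle}
\sum_{\lvert S\rvert=j}h_1(x_S)h_2(x_{S'})\prod_{i\in S,\,i'\in S'}\frac{x_i-Qx_{i'}}{x_i-x_{i'}}.
\end{equation}
The Hall--Littlewood polynomials with parameter $Q$, indexed by the weakly decreasing $\lambda\in\ZZ^k$, form a homogeneous basis of $A_k$. For non-constant $\lambda$ they have the form \eqref{E:shuffle}, by their definition \cite[III.2]{Mac}. For constant $\lambda$ they are the powers of $x_1\cdots x_k$. As $A'$ is a ring, it remains to show that it contains $z=(x_1\cdots x_k)^{\pm1}$.

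The product of $z$ with the Gaussian binomial coefficient $\binom kj_Q$ has the form \eqref{E:shuffle} \cite[III.1]{Mac}. One of these coefficients is a unit unless $k=1$ or $k=o(\rho)\ell^r$. In these remaining cases the generic constituent $\sigma$ of $\rho\times\dots\times\rho\nu^{k-1}$ is cuspidal, with $f(\sigma)=kf$.

Let $P$ be the mirabolic subgroup. The bottom step of the Bernstein--Zelevinsky filtration is a natural embedding $\mathrm{ind}_{N_{km}}^P(\psi)\otimes\Wh(V)\to V$. Fix a function in $\mathrm{ind}_{N_{km}}^P(\psi)$ which is supported in $G_{km}^0$ and has class $1$ in the coinvariants. It defines a natural linear section $s$ of $V\to\Wh(V)$, which is unchanged by unramified twists. For $g\in G_{km}$ let $\theta_g(d)$ be the class of $g\,s(d)$ in $\Wh(V)$.

By \S\ref{S:reps}, every $G^0_{km}$-subrepresentation of $\sigma$ is stable under the elements $g$ with $\val(\det g)=\pm kf$. So each vector of $\sigma$ is a linear combination of its translates by these elements, for either choice of sign. Hence some such $\theta_g$ is non-zero on $\Wh(\sigma)$. Its polynomial is homogeneous of degree $\pm k$, so it is $az$ plus a combination of terms \eqref{E:shuffle}, with $a\in\zl$. An endomorphism acts on $\Wh(\sigma)$ by the reduction of its polynomial at $(1,Q,\ldots,Q^{k-1})$, and the terms \eqref{E:shuffle} act by zero. Thus $a$ is a unit and $z\in A'$.
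\end{proof}

\subsection{Rankin--Selberg L-factors}

Let $\pi,\pi'\in\RW$ be representations of $G_n$ and $G_{n'}$ over $R\in\{\ql,\fl\}$. For $0\le k\le\min(n,n')$ let $\Ic_k(\pi,\pi')$ be the $R[X^{\pm1}]$-module spanned by the Laurent series
\begin{equation}\label{E:RS}
\int_{N_k\backslash G_k}W\begin{pmatrix}g&\\&1\end{pmatrix}W'\begin{pmatrix}g&\\&1\end{pmatrix}\phi(\epsilon_kg)\,\nu(g)^{k-\frac{n+n'}2}X^{\val(\det g)}\,\mathrm dg .
\end{equation}
Here $W\in\pi$ and $W'\in\pi'$ are taken with respect to $\psi$ and $\psi^{-1}$, $\phi\in C_c^\infty(F^k)$, and $\epsilon_k=(0,\ldots,0,1)$. If $k<n$, the factor $\phi$ can be absorbed in $W$ by averaging over unipotent matrices, and similarly if $k<n'$. The Euler factor $L(X,\pi,\pi')$ is the generator of $\Ic_{\min(n,n')}(\pi,\pi')$. It is symmetric, and twisting $\pi$ by an unramified $\chi$ replaces $X$ by $\chi(\varpi)X$. We write $L\mid L'$ if $L^{-1}$ divides $L'^{-1}$.

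\begin{lemma}[{cf.\ \cite[\S9]{JPSS}}]\label{L:mono}
We have $L(X,\pi_2,\pi')\mid L(X,\pi_1*\pi_2,\pi')$.
\end{lemma}
\begin{proof}
Taking $\phi$ concentrated near $\epsilon_k$ shows that $\Ic_{k-1}\subseteq\Ic_k$. Let $\pi_i$ be a representation of $G_{n_i}$. For $W_2\in\pi_2$ and $\phi\in C_c^\infty(F^{n_2})$, a section supported on the open cell gives $W\in\pi_1*\pi_2$ with $W(\mathrm{diag}(g,1))=W_2(g)\phi(\epsilon_{n_2}g)\nu(g)^{n_1/2}$ for $g\in G_{n_2}$; this is the computation in \cite[(9.1)]{JPSS}. Hence $\Ic_k(\pi_2,\pi')\subseteq\Ic_k(\pi_1*\pi_2,\pi')$.
\end{proof}

We need three results of \cite[\S3, \S4]{KM}.
\begin{enumerate}
\item[(R1)] Let $\tau,\tau'$ be integral standard modules over $\ql$, and let $\pi\subseteq\ol\tau$ and $\pi'\subseteq\ol{\tau'}$ be non-zero subrepresentations. Then $P(X)=L(X,\pi,\pi')/\rl(L(X,\tau,\tau'))$ is a polynomial. If $P\cc$ is the same ratio for the $\mathfrak c$-twists, then $P(X)/P\cc(q^{-1}X^{-1})$ is a unit of $\fl[X^{\pm1}]$. (Both claims come from reducing the integrals and the functional equation of $(\tau,\tau')$, so $\pi$ and $\pi'$ need not be induced.)
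\item[(R2)] For cuspidal $\rho,\rho'$ over $\fl$, the factor $L(X,\rho,\rho')$ is $1$ unless both are banal, in which case it is the reduction of the factor of any two lifts. In particular it has a pole at $X=1$ only if $\rho'\cong\rho^\lor$.
\item[(R3)] For cuspidal $\rho_i,\rho_j'$ we have $L(X,\rho_1\times\dots\times\rho_k,\rho'_1\times\dots\times\rho'_{k'})\mid\prod_{i,j}L(X,\rho_i,\rho'_j)$.
\end{enumerate}
For multisegments over either field put
\begin{equation}\label{E:L}
L(X,\fm,\fn)=\prod_{[a,b]_\rho\in\fm}\ \prod_{[a',b']_{\rho'}\in\fn}\ \prod_{i=0}^{\min(b-a,\,b'-a')}L(X,\rho\nu^{b-i},\rho'\nu^{b'}).
\end{equation}
Let $\fm_b$ be the sum of the segments of $\fm\in\Ms$ with banal entries. By (R2),
\[L(X,\fm,\fn)=L(X,\fm_b,\fn_b)=\rl(L(X,\tfm_b,\tfn_b)).\]

For aperiodic $\fm$ and $\fn$, this is the factor $L(X,\Cc(\ang\fm)\otimes_{ss}\Cc(\ang\fn))$, by the definitions of \cite{KMII}. Indeed, $\Cc(\ang\fm)$ is the sum of the nilpotent parameters $[a,b]\otimes\Cc(\rho)$, for $[a,b]_\rho\in\fm_b$, and of a parameter with invertible Deligne operator. The $L$-factor is computed on the kernel of the operator, so the last summand contributes nothing to a product $\otimes_{ss}$. The kernel on $[a,b]\otimes[a',b']$ is $\bigoplus_i\nu^{b+b'-i}$ in any characteristic, with $i$ as in \eqref{E:L}. Finally, $\Cc$ preserves the $L$-factors of cuspidal pairs.

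\section{Standard modules}

\subsection{Standard modules over \texorpdfstring{$\ql$}{Ql}}

Over $\ql$ we have $\Sc(\fm)=\ang{\De_1}*\dots*\ang{\De_k}$, where the segments on each line are listed by weakly decreasing first entry. It is isomorphic to $\ang{\De_1}\times\dots\times\ang{\De_k}$ by \cite{JS}. Moreover $\Sc(\fm)\cc=\Sc(\fm^\lor)$, and $L(X,\Sc(\fm),\Sc(\fn))=L(X,\fm,\fn)$ by \cite[\S8, \S9]{JPSS}.

\begin{lemma}\label{L:inclql}
Over $\ql$, if $\De\in\fm$ has first entry $\rho$, then $\rho*\Sc(\fm_\De)\subseteq\Sc(\fm)$.
\end{lemma}
\begin{proof}
By \cite[\S9]{Zel}, $\ang\De*\ang\Gamma$ is irreducible unless $\Gamma$ precedes $\De$. When it is irreducible, it is the socle of $\ang\Gamma*\ang\De$. Also $\rho*\ang{{}^-\De}=\ang\De$. Let $\pi_2$ be the standard module of the segments of $\fm-\De$ starting at $\rho\nu$, let $\pi_3$ be that of the segments starting at some $\rho\nu^a$ with $a\le0$, and let $\pi_1$ be that of the rest. Then $\rho$ commutes with $\pi_1$, and
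\begin{align*}
\rho*\Sc(\fm_\De)&=\rho*\pi_1*\ang{{}^-\De}*\pi_2*\pi_3=\pi_1*\ang\De*\pi_2*\pi_3\\
&\subseteq\pi_1*\pi_2*\ang\De*\pi_3=\Sc(\fm).\qedhere
\end{align*}
\end{proof}

\subsection{Standard modules over \texorpdfstring{$\fl$}{Fl}}

We define $\Sc(\fm)=\bigcap\ol{\Sc(\tfm)}$ for every $\fm\in\Ms$, aperiodic or not. The construction commutes with unramified twists, and $\Sc(\fm)\cc=\Sc(\fm^\lor)$. Each $\ol{\Sc(\tfm)}$ has class $I(\fm)$.

\begin{lemma}\label{L:incl}
If $\De\in\fm$ has first entry $\rho$, then $\rho*\Sc(\fm_\De)\subseteq\Sc(\fm)$. Hence $\Sc(\fm)\in\RW$, and $L(X,\Sc(\fm_\De),\pi)\mid L(X,\Sc(\fm),\pi)$ for all $\pi\in\RW$.
\end{lemma}
\begin{proof}
Every lift $\tfm$ determines lifts of $\rho$ and $\fm_\De$. So $\rho*\Sc(\fm_\De)\subseteq\ol{\Sc(\tfm)}$ by \eqref{E:red} and Lemma \ref{L:inclql}. By induction $\Sc(\fm)\ne0$, and the last claim is Lemma \ref{L:mono}.
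\end{proof}

\begin{lemma}\label{L:seg}
For every lift $\widetilde\De$ of $[a,b]_\rho$ we have $\ol{\ang{\widetilde\De}}=\rho\nu^a*\dots*\rho\nu^b$.
\end{lemma}
\begin{proof}
Let $V$ be the product of the lattices $(\trho\nu^i)^{en}$, and let $V'=\ang{\widetilde\De}^{en}$. Each $\Wh_\alpha(V')$ is torsion-free of rank at most one. If it is non-zero, then $V$ is induced from the Levi subgroup of type $\alpha$. So the composite $\Wh_\alpha(V)\to\Wh_\alpha(V')\xrightarrow{\tr}\Wh(V')=\zl$ is surjective, and hence so is the first arrow. Now use Lemma \ref{L:onto}.
\end{proof}

\subsection{L-factors of standard modules}

\begin{prop}\label{P:banal}
Let $\fm\in\Msi^{ap}$ and $\fn\in\Msi$. Then $L(X,\Sc(\fm),\Sc(\fn))=L(X,\fm,\fn)$.
\end{prop}
\begin{proof}
For any $\fm,\fn\in\Msi$, let $d(\fm,\fn)$ be the order of vanishing at $X=1$ of the polynomial $L(X,\Sc(\fm),\Sc(\fn^\lor))/L(X,\fm,\fn^\lor)$. Since we may twist $\fn$, it is enough to show that $d(\fm,\fn)=0$ when $\fm$ is aperiodic. Symmetry and (R1) give
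\begin{equation}\label{E:sym}
d(\fm,\fn)=d(\fn\nu,\fm)=d(\fm^\lor,\fn^\lor\nu^{-1}).
\end{equation}
Moreover,
\begin{equation}\label{E:move}
d(\fm,\fn)\le d(\fm_\De,\fn)\quad\text{if $\De\in\fm$ has maximal length in $\fm+\fn$ and $\De\notin\fn$.}
\end{equation}
Indeed, passing from $\fm$ to $\fm_\De$ removes from $L(X,\fm,\fn^\lor)$ one factor $L(X,\rho,\rho'^\lor)$ for each $\Gamma\in\fn$ of length $l(\De)$, where $\rho$ and $\rho'$ are the first entries of $\De$ and $\Gamma$. As $\Gamma\neq\De$, none of these has a pole at $1$. So \eqref{E:move} follows from Lemma \ref{L:incl}.

We argue by induction on the number of entries of $\fm+\fn$. If $\fm$ or $\fn$ is zero, both $L$-factors are $1$. Otherwise, by Lemma \ref{L:rem} and \eqref{E:sym}, we may assume that $\fm$ has a removable segment $\De$. If \eqref{E:move} applies to $\De$, we are done. If not, then $\fn$ contains $\De$ or a longer segment. In both cases there is a $\Gamma\in\fn$ of maximal length in $\fm+\fn$ with $\Gamma\nu\notin\fm$. Then
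\[d(\fm,\fn)=d(\fn\nu,\fm)\le d(\fn_\Gamma\nu,\fm)=d(\fm,\fn_\Gamma)=0.\qedhere\]
\end{proof}

To see that the remaining segments create no poles, we use lifts that lie as far apart as possible.

\begin{prop}\label{P:upper}
For all $\fm,\fn\in\Ms$ we have $L(X,\Sc(\fm),\Sc(\fn))\mid L(X,\fm,\fn)$.
\end{prop}
\begin{proof}
Fix $W\in\Sc(\fm)$, $W'\in\Sc(\fn)$ and a $\zl$-valued $\phi$, and write $J(W,W')$ for the series \eqref{E:RS} with $k$ maximal. We must show that $L(X,\fm,\fn)^{-1}J(W,W')$ has finitely many terms.

Fix lifts of $\fm$ and $\fn$. Let $t$ be a tuple in $\zl^\times$ indexed by the segments of $\fm$ and of $\fn$. Twisting each lifted segment by the unramified character $\varpi\mapsto t_\De$ gives multisegments $\fm_t$ and $\fn_t$, which are again lifts if $t\equiv1$. We exclude the finitely many hypersurfaces on which two segments are linked. Let $U$ be a principal congruence subgroup of positive level fixing $W$. The Jacquet integral, applied to a basis of the $U$-invariants of the induced lattice, gives a basis $W_{i,t}$ of $\Sc(\fm_t)^U$ with values in $\zl[t^{\pm1}]$.

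If the reduction $\bar t$ is generic, the reductions of the $W_{i,t}$ are linearly independent by Lemma \ref{L:lines}. So some minor $\delta(t)=\det(W_{i,t}(g_j))$ is a Laurent polynomial with non-zero reduction. By Cramer's rule,
\begin{equation}\label{E:cramer}
\delta(t)\,(\Sc(\fm_t)^{en})^U\subseteq\textstyle\sum_i\zl W_{i,t}.
\end{equation}
Define $W'_{j,t}$ and $\delta'(t)$ in the same way.

Write $L(X,\fm_t,\fn_t)^{-1}=E_tE'_t$, where $E_t$ collects the pairs of segments from $\fm_b$ and $\fn_b$. The series $E_tE_t'J(W_{i,t},W'_{j,t})$ has coefficients in $\zl[t^{\pm1}]$, and it has finitely many terms for each $t$. As $\zl^\times$ is uncountable, some $t$ is a zero of none of its non-zero coefficients. So its degree in $X$ is bounded by some $N_0$ independent of $t,i,j$.

By Lemma \ref{L:seg}, (R2) and (R3), the poles in $\fl^\times$ of the reduction of $J(W_{i,t},W'_{j,t})$ come from pairs of banal entries. For generic $\bar t$ they are not zeros of the reduction of $E'_t$, because distinct pairs of segments involve distinct monomials $t_\De t_\Gamma$. The reduction of $E_tJ(W_{i,t},W'_{j,t})$ is then a Laurent polynomial of degree at most $N_0$. Thus for $N>N_0$ the coefficient of $X^N$ in $E_tJ(W_{i,t},W'_{j,t})$ lies in $\Lambda[t^{\pm1}]$.

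Fix $N>N_0$. These finitely many coefficients have $\ell$-adic absolute value at most some $\theta<1$, for all $t$. We can choose $t\equiv1$ with $\lvert\delta(t)\delta'(t)\rvert_\ell>\theta$. Indeed, up to a monomial $\delta\delta'$ is a polynomial, of degree $e$ say, with non-zero reduction. So for $0\ne\lambda\in\Lambda$ its absolute value is at least $\lvert\lambda\rvert_\ell^e$ at a Zariski dense set of $t$ with coordinates in $1+\lambda\zl$, and $\lvert\lambda\rvert_\ell$ can be taken arbitrarily close to $1$.

For this $t$, lift $W$ and $W'$ to functions $\widetilde W\in\Sc(\fm_t)^{en}$ and $\widetilde W'\in\Sc(\fn_t)^{en}$ of the same levels. By \eqref{E:cramer}, the coefficient of $X^N$ in $E_tJ(\widetilde W,\widetilde W')$ lies in $\Lambda$. Its reduction is the coefficient of $X^N$ in $L(X,\fm,\fn)^{-1}J(W,W')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Proposition \ref{P:banal}, repeated use of Lemma \ref{L:incl}, and Proposition \ref{P:upper} give
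\[L(X,\fm,\fn)=L(X,\Sc(\fm_b),\Sc(\fn_b))\mid L(X,\Sc(\fm),\Sc(\fn))\mid L(X,\fm,\fn).\qedhere\]
\end{proof}

\subsection{Integral structures of standard modules}

Let the entries of $\fm$ lie on the line of a banal $\rho$, and recall $\rho_x$, $Q$ and $A_k$. We call a lift $\tfm$ \emph{separated} if its segments are $(\rho_{t_j},\rho_{Qt_j},\ldots)$ for $j=1,\ldots,s$, where the $t_j\in\zl^\times$ are distinct modulo $Q^\ZZ$. Such lifts exist, and we fix one. The numbers $Q^at_j$ that occur are pairwise distinct, and we call them \emph{letters}.

A \emph{shuffle} is a listing of all letters in which each segment appears in its natural order. Let $\mu=(\mu_1,\ldots,\mu_r)$ be a composition of the number of letters, with zeros allowed. Cutting a shuffle into consecutive pieces of sizes $\mu_i$ gives a sequence of sets $u=(u_1,\ldots,u_r)$. Let $\Omega_\mu$ be the set of these sequences, and write $u_{<b}=u_1\cup\dots\cup u_{b-1}$. The elements of $A_\mu=\bigotimes A_{\mu_i}$ define functions on $\Omega_\mu$. We put $\ang{\xi,h}=\sum_u\xi(u)h(u)$ and
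\[\Nc_\mu=\{\xi\colon\Omega_\mu\to\ql\ :\ \ang{\xi,h}\in\zl\text{ for all }h\in A_\mu\}.\]
Let $P_i(T)\in A_\mu[T]$ be the monic polynomial whose roots are the variables of the $i$-th block.

We order the letters as follows: $z<x$ if $z$ has more successors in its segment than $x$, or equally many and its segment has the smaller index. Sorting each block of $u$ gives a shuffle $w(u)$, the lexicographically least one defining $u$. We order $\Omega_\mu$ by the lexicographic order of the $w(u)$.

Call a letter $z$ \emph{$i$-addable} for $u$ if it is the first letter of its segment outside $u_{<i+1}$. For such $z$, divide $P_i(T)$ with remainder by $\prod_{x\in u_i,\,x<z}(T-x)$, and let $p_{u,i,z}\in A_\mu$ be the value of the quotient at $T=z$. Put $p_u=\prod_{i,z}p_{u,i,z}$. An \emph{inversion} of $u$ is a pair $z<x$ with $z$ $i$-addable and $x\in u_i$, for some $i$.

\begin{lemma}\label{L:basis}
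We have $p_u(u')=0$ for $u'<u$, and $p_u(u)=\prod(z-x)$, the product over the inversions of $u$. The $p_u$ form a $\zl$-basis of the image of $A_\mu$ in the functions on $\Omega_\mu$.
\end{lemma}
\begin{proof}
The value $p_u(u)$ is clear. Suppose $u'<u$, and let $z$ be the letter of $w(u')$ at the first position where it differs from $w(u)$, say in block $i$. Then $z$ is $i$-addable for $u$, and $u'_i$ contains $z$ and all $x\in u_i$ with $x<z$. So $p_{u,i,z}(u')=0$.

To prove that the $p_u$ span, we may treat $Q$ and the $t_j$ as indeterminates and replace $\zl$ by the factorial ring $\ZZ[Q^{\pm1},t_j^{\pm1}]$. By triangularity it is enough to show that $p_u(u)$ divides $h(u)$ whenever $h$ vanishes at all $u'<u$. Such an $h$ vanishes at every shuffle smaller than $w(u)$.

Let $(z,x)$ be an inversion. Its letters lie in different segments, so $z-x$ is prime. Read $w(u)$ from left to right. Just before $x$ is read, $x$ and $z$ are the next letters of their segments. Since $z$ has at least as many successors as $x$, there is a first later moment at which equally many further letters, say $k\geq1$, have been read from the two segments. Exchange $Q^ax$ with $Q^az$ for $0\le a<k$. The result is a smaller shuffle, congruent to $w(u)$ modulo $z-x$.

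Suppose that $e$ inversions give associates of the same prime $\beta$. They concern the same two segments with the same alignment, so their exchanges take place in disjoint intervals of $w(u)$. For a subset $S$ of these inversions, let $w_S$ be the shuffle obtained by making the exchanges in $S$. Then
\[h(u)=\sum_S(-1)^{\lvert S\rvert}h(w_S).\]
For each monomial of $h$ the alternating sum factors, with $e$ factors divisible by $\beta$. Hence $\beta^e$ divides $h(u)$.
\end{proof}

\begin{lemma}\label{L:div}
Let $v\in\zl^\times$. Suppose that no letter is congruent to $v$, or that $v=t_1$ and no letter $x<v$ is congruent to $v$. Put $H=P_1(v)\cdots P_{b-1}(v)$. Then every $\xi\in\Nc_\mu$ supported on $Y=\{u:v\notin u_{<b}\}$ equals $H\eta$ for some $\eta\in\Nc_\mu$.
\end{lemma}
\begin{proof}
For $u\in Y$ let $p'_u$ be $p_u$ with the factors $p_{u,i,v}$, $i<b$, omitted; in the first case there are none. The first paragraph of the last proof shows that $Hp_u'$ vanishes at all $u'<u$. By hypothesis its value at $u$ is a unit times $p_u(u)$. So we still have a basis after replacing $p_u$ by $Hp'_u$ for all $u\in Y$. Hence there is $\eta\in\Nc_\mu$ with $\ang{\eta,Hp'_u}=\ang{\xi,p'_u}$ for all $u\in Y$. The support of $H$ is $Y$, so by triangularity the $p'_u$ span the $\ql$-valued functions on $Y$. Therefore $H\eta=\xi$.
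\end{proof}

The representation $\pi=\Sc(\tfm)$ is irreducible. Its Jacquet modules vanish unless $\alpha=m\mu$ for some $\mu$, where $\rho$ is a representation of $G_m$; we then write $\mu$ in place of $\alpha$. By the Geometric Lemma, $\ol r_\mu(\pi)=\bigoplus_{u\in\Omega_\mu}\tau_u$, where $\tau_u$ is irreducible and generic with cuspidal support $u$. The map $\tr$ is non-zero on each $\Wh(\tau_u)$, since the representation induced from $\tau_u$ maps onto $\pi$. Applying $\tr$ to each summand thus identifies $\Wh_\mu(\pi)$ with the functions on $\Omega_\mu$. By Lemma \ref{L:centre}, $\Wh_\mu(\pi^{en})$ is stable under $A_\mu$. As $\tr$ is integral on it,
\begin{equation}\label{E:upper}
\Wh_\mu(\pi^{en})\subseteq\Nc_\mu .
\end{equation}

\begin{prop}\label{P:lattice}
If $\fm$ is aperiodic, then \eqref{E:upper} is an equality for all $\mu$. If moreover $\De\in\fm$ is removable with first entry $\rho'$, and $\pi'$ is the standard module of the lift of $\fm_\De$ determined by $\tfm$, then $\ol\pi=\rho'*\ol{\pi'}$.
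\end{prop}
\begin{proof}
We use induction on the number of letters. The first claim is invariant under $\mathfrak c$, which dualizes $\trho$, inverts the letters and reverses the blocks. So by Lemma \ref{L:rem} we may assume that $\fm$ has a removable segment $\De$. Give it the index $1$, let $y$ be its first letter, and put $v=Qy$. Primes will refer to the lift of $\fm_\De$. Since $\De$ has maximal length and $\De\nu\notin\fm$, Lemma \ref{L:div} applies to this lift and $v$. Indeed, if $l(\De)=1$ no letter is congruent to $v$, and otherwise the letters $x<v$ are first letters of segments of length $l(\De)$.

Lemma \ref{L:inclql} gives a map $V=\rho_y^{en}\times\pi'^{en}\to\pi^{en}$. Let $\mathcal M$ be the image of $\Wh_\mu(V)$. By \eqref{E:upper} and Lemma \ref{L:onto}, both claims follow once we show that $\Nc_\mu\subseteq\mathcal M$.

The Geometric Lemma gives an increasing filtration of $\Wh_\mu(V)$ whose $b$-th graded piece places $\rho_y$ in block $b$. If $\mu_b>0$, this piece is $\Wh_{\mu'}(\pi'^{en})$, where $\mu'$ is $\mu$ with $\mu_b$ lowered by one. By induction it equals $\Nc'_{\mu'}$. Over $\ql$ the filtration is split by cuspidal supports. A summand $\tau_1\otimes\dots\otimes\tau_r$ of $\ol r_{\mu'}(\pi')$ gives a summand of $\ol r_\mu(\rho_y\times\pi')$, whose inclusion is adjoint to
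\[\tau_1\times\dots\times\tau_{b-1}\times\rho_y\times\tau_b\times\dots\times\tau_r\longrightarrow\rho_y\times\tau_1\times\dots\times\tau_r\longrightarrow\rho_y\times\pi'.\]
The first arrow is induced from the operator $M$ which moves $\rho_y$ to the front, by the description of $M$ in terms of cells. Put $H(T)=P_1(T)\cdots P_{b-1}(T)$. By \eqref{E:shahidi}, $\Wh(M)$ is $H(v)/H(y)$ times a fixed invertible element of $A_{\mu'}$, and that element preserves $\Nc'_{\mu'}$. So for every $\eta\in\Nc'_{\mu'}$ there is $\zeta\in\mathcal M$, supported where $y\in u_{<b+1}$, with
\begin{equation}\label{E:graded}
\zeta(u)=\frac{H(v)(u)}{H(y)(u)}\;\eta(u\setminus y)\qquad\text{whenever }y\in u_b .
\end{equation}

Now let $\xi\in\Nc_\mu$ be supported where $y\in u_{<b+1}$. We show that $\xi\in\mathcal M$ by induction on $b$. For $b=0$ we have $\xi=0$, and we may assume $\mu_b>0$. The function $H(y)\xi\in\Nc_\mu$ is supported where $y\in u_b$. Deleting $y$ identifies this set with $\{u'\in\Omega'_{\mu'}:v\notin u'_{<b}\}$. Setting one variable of block $b$ equal to $y$ maps $A_\mu$ onto $A_{\mu'}$, so $H(y)\xi$ becomes an element of $\Nc'_{\mu'}$. By Lemma \ref{L:div} it equals $H(v)\eta$ with $\eta\in\Nc'_{\mu'}$. With $\zeta$ as in \eqref{E:graded}, the difference $\xi-\zeta$ lies in $\Nc_\mu$ by \eqref{E:upper} and is supported where $y\in u_{<b}$. So it lies in $\mathcal M$, and so does $\xi$.
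\end{proof}

\subsection{Quotients of standard modules}

Let $\rho$ be banal and $\fm'\in\Msi$. We form $\rho*\fm'$ by prefixing $\rho$ to a longest segment of $\fm'$ starting at $\rho\nu$, or by adding $[0,0]_\rho$ if there is none. This is the generic extension \cite[\S3]{DD}, but we only use the rule. Thus $\fm=\rho*\fm_\De$ if $\De$ starts at $\rho$ and every segment of $\fm$ starting at $\rho\nu$ is shorter than $\De$. In particular this holds when $\De$ is removable.

\begin{lemma}\label{L:quot}
Let $\fm'\in\Msi^{ap}$, and suppose that every irreducible quotient of $\Sc(\fm')$ is isomorphic to $\ang{\fm'}$. Then $\fm=\rho*\fm'$ is aperiodic, and every irreducible quotient of $\rho*\Sc(\fm')$ is isomorphic to $\ang\fm$.
\end{lemma}
\begin{proof}
Write $\fm'=\fm_\De$, and let $\tau$ be such a quotient. By the second adjunction, $\rho\otimes\ang{\fm'}$ is a constituent of some $\ol r_\alpha(\tau)$. So $\tau=\ang\fk$ with $\fk\in\Msi^{ap}$. Now $\tau$ occurs in $I(\fm)$ by Lemma \ref{L:incl}, and it occurs in $I(\fk)$. By the Geometric Lemma, $\ang{\fm'}$ therefore occurs in $I(\fk_\Gamma)$ for some $\Gamma\in\fk$ starting at $\rho$. Lemma \ref{L:mult} gives
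\[s_i(\fm_\De)\le s_i(\fk_\Gamma)\le s_i(\fk)\le s_i(\fm).\]
Hence $s_i(\fm)-s_i(\fk)$ is $0$ or $\rho$, and it is $0$ for $i<l(\De)$ and for large $i$.

Suppose that this difference is non-zero for some $i$, and take $i$ maximal. Then $\rho$ occurs once more in $\fk^{(i+1)}$ than in $\fm^{(i+1)}$. As $\rho\nu\not\cong\rho$, the class $\rho\nu$ occurs equally often in $\fk^{(i)}$ and $\fm^{(i)}$. For any $\fn$, the number of segments of length $i$ starting at $\rho\nu$ is the multiplicity of $\rho\nu$ in $\fn^{(i)}$ minus that of $\rho$ in $\fn^{(i+1)}$. So $\fm$ has such a segment, which contradicts $i\ge l(\De)$. Thus $s_i(\fk)=s_i(\fm)$ for all $i$, and the same count gives $\fk=\fm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2) and Theorem \ref{T:lifts}]
We prove the first two claims of Theorem \ref{T:lifts} by induction on the number of entries. The case $\fm=0$ is trivial. Otherwise $\ell\ne2$, since a banal cuspidal representation exists. So $\ang\fm\cc\cong\ang\fm^\lor\cong\ang{\fm^\lor}$ by \cite{MS}, \cite{MSinv}, and both claims are invariant under $\fm\mapsto\fm^\lor$. By Lemma \ref{L:rem} we may assume that $\fm$ has a removable segment $\De$, with first entry $\rho$.

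Split $\fm=\fm_1+\dots+\fm_k$ according to lines, with $\De\in\fm_1$, and choose a separated lift of each part. By \eqref{E:red}, Lemma \ref{L:lines} and a comparison of lengths,
\[\ol{\Sc(\tfm)}=\ol{\Sc(\tfm_1)}*\dots*\ol{\Sc(\tfm_k)},\]
and likewise for the resulting lift of $\fm_\De$. Proposition \ref{P:lattice}, the induction hypothesis and Lemma \ref{L:incl} now give
\[\ol{\Sc(\tfm)}=\rho*\Sc(\fm_\De)\subseteq\Sc(\fm)\subseteq\ol{\Sc(\tfm)}.\]
So $\Sc(\fm)$ has class $I(\fm)$, and therefore it equals the reduction of every lift. By Lemma \ref{L:quot} each of its irreducible quotients is isomorphic to $\ang\fm$, and by Lemma \ref{L:mult} this constituent occurs once. This completes the induction and proves Theorem \ref{T:main}(2).

Finally, let $\rho$ be banal and $\fm'\in\Msi^{ap}$ arbitrary. By Lemma \ref{L:quot}, the subrepresentation $\rho*\Sc(\fm')$ of $\Sc(\rho*\fm')$ has the constituent $\ang{\rho*\fm'}$. The unique maximal subrepresentation does not, so $\rho*\Sc(\fm')=\Sc(\rho*\fm')$. Iterating this gives the last claim of Theorem \ref{T:lifts}.
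\end{proof}

\end{document}
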